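\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Prob}{\mathcal P(\R)}
\newcommand{\Ke}{K^{\rm e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Uniqueness and coexistence of solutions in IPT-DMFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es, Kirsch and Perrin-Roussel proved that the equations of Dynamical Mean-Field Theory (DMFT) with the Iterated Perturbation Theory (IPT) solver always have a solution. We study the number of solutions. Let $U$ be the on-site interaction and $t$ the Euclidean norm of the hopping amplitudes out of one site. For $|U|\ge\frac{27}{4}t$, the solution is unique at every temperature, and the DMFT loop converges to it geometrically from any starting point. The constant $\frac{27}{4}$ is optimal on every bipartite graph. On such a graph and at low temperature, there is exactly one particle-hole symmetric solution if $|U|/t\notin[3\sqrt3,\frac{27}{4})$, and there are at least three otherwise. This establishes the Mott coexistence region of IPT-DMFT, with its exact low-temperature endpoints, also for the Bethe lattice. Finally, we extend the existence theorem to the exact impurity solver and to arbitrary clusters.
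\end{abstract}

\tableofcontents

\section{Introduction}

Dynamical Mean-Field Theory (DMFT) replaces a lattice model of interacting electrons by an impurity model whose bath is determined self-consistently \cite{GK,GKKR}. Its best-known prediction is a first-order Mott transition in the half-filled Hubbard model. At low temperature, a metallic and an insulating solution coexist for interactions in some interval $(U_{c1},U_{c2})$. This picture was largely obtained with the Iterated Perturbation Theory (IPT) impurity solver, from numerical computations and formal low-frequency expansions \cite{ZRK,RKZ,GKKR}.

Few rigorous results are available. Lindsey's thesis \cite{Lindsey} shows that the bath update is well defined for finite baths. Canc\`es, Kirsch and Perrin-Roussel \cite{CKP} recast the IPT-DMFT equations as a fixed-point problem for probability measures, and proved that a solution exists for all values of the parameters. Their compactness argument says nothing about uniqueness or about the convergence of the DMFT loop. In \cite{CKP2}, the same authors study the equations truncated to finitely many Matsubara frequencies. They prove uniqueness when $\beta^2t|U|$ is smaller than a constant depending on the cutoff, where $\beta$ is the inverse temperature. They also analyze the two smallest cutoffs for the Hubbard dimer, and report numerical simulations of the transition. We know of no proof of coexistence for the untruncated equations, and of no uniqueness theorem that covers low temperatures at fixed $U\neq0$.

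The purpose of this article is to decide when the solution of \cite{CKP} is unique. For particle-hole symmetric solutions and large $\beta$, the answer is
\[
\begin{array}{c|c|c|c}
\text{interaction} & |U|<3\sqrt3\,t & 3\sqrt3\,t\le|U|<\frac{27}{4}t & |U|\ge\frac{27}{4}t\\[2pt]\hline
\text{number of solutions} & 1 & \ge3 & 1
\end{array}
\]
The last column holds at every temperature, for every vertex-transitive graph, and without any symmetry assumption. For the Bethe lattice, in units of the half-bandwidth $2t$, the thresholds are $2.598\ldots$ and $3.375$. They agree with the values of about $2.6$ and $3.3$--$3.4$ found numerically with IPT \cite{ZRK,RKZ,GKKR}.

Several ideas below come from earlier work. The balance for the weight of the insulating pole, which gives the constant $3\sqrt3$, is known in the physics literature \cite{RKZ,GKKR}. So is the idea of locating $U_{c2}$ by following low-energy poles through one iteration; see \cite{ZRK} and the linearized DMFT of Bulla and Potthoff \cite{BP}, which gives the approximation $6t$. A third, unstable solution is expected from Landau theory \cite{Kotliar}. Our way of producing it is that of Amann's three-solutions theorem \cite{Amann}. Our contribution is to replace the formal computations by inequalities valid for all admissible measures, and to prove that every metallic solution is nondegenerate at low temperature. For the latter we adapt a device familiar from semilinear elliptic equations: differentiating a monotone solution along a symmetry, here the dilation of energies, gives a positive supersolution of the linearized problem.

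This article is organized as follows. Section~\ref{sec:model} recalls the equations. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves those on IPT-DMFT. Appendix~\ref{app} proves existence for the exact impurity solver, whose study is left to future work in \cite{CKP}.

\section{IPT-DMFT of the Hubbard model}\label{sec:model}

\subsection{The IPT-DMFT equations}

We work in the single-site, paramagnetic, translation-invariant setting of \cite{CKP}. For a finite measure $\mu$ on $\R$ and $z\in\C_+=\{\Im z>0\}$, let $S_\mu(z)=\int(z-\eps)^{-1}d\mu(\eps)$. Singling out one site of a finite vertex-transitive graph, we write the hopping matrix as
$\left(\begin{smallmatrix}0&W\\W^\dagger&H^0_\perp\end{smallmatrix}\right)$.
We assume $t:=|W|>0$. The graph enters the equations only through $t$ and the probability measure $\rho$ defined by
\[
W(z-H^0_\perp)^{-1}W^\dagger=t^2S_\rho(z).
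\]
We allow $\rho$ to be any compactly supported probability measure. The Bethe lattice with infinite coordination corresponds to the semicircle law on $[-2t,2t]$.

Let $U\in\R$, $\beta>0$ and $f(\eps)=(1+e^{\beta\eps})^{-1}$. For a finite positive measure $\xi$, let $I_\beta(\xi)$ be the image under $(\eps_1,\eps_2,\eps_3)\mapsto\eps_1+\eps_2+\eps_3$ of the measure
\[
\Big(\prod_{i=1}^3f(\eps_i)+\prod_{i=1}^3f(-\eps_i)\Big)\,d\xi(\eps_1)\,d\xi(\eps_2)\,d\xi(\eps_3).
\]
The IPT-DMFT equations \cite[Section 3.2]{CKP} for the self-energy $\Sigma$, the hybridization function $\Delta$ and the probability measure $\xi\in\Prob$ are
\begin{equation}\label{eq:DMFT}
\Sigma(z)=U^2S_{I_\beta(\xi)}(z),\qquad \Delta(z)=t^2S_\rho\big(z-\Sigma(z)\big),\qquad S_\xi(z)=\frac1{z-\Delta(z)}.
\end{equation}
Given any $\xi\in\Prob$, define $\Sigma_\xi$ and $\Delta_\xi$ by the first two equations, and define $F(\xi)$ by $S_{F(\xi)}=(z-\Delta_\xi)^{-1}$. Expansion at $z=i\infty$ shows that $F(\xi)$ is a probability measure with second moment $t^2$ \cite[Sections 4.4--4.5]{CKP}. The map $F$ is the DMFT loop of \cite{CKP}, started at a different stage. Its fixed points, which we call \emph{solutions}, correspond bijectively to those considered there. We speak of a \emph{Mott solution} if $U\ne0$ and $I_\beta(\xi)$ has an atom at $0$, so that $\Sigma(i\om)$ diverges like $1/\om$ as $\om\to0$.

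We will use the imaginary-time function
\[
g_\xi(\tau)=\int e^{-\tau\eps}f(-\eps)\,d\xi(\eps),\qquad 0\le\tau\le\beta,
\]
whose kernel takes values in $[0,1]$. With the Matsubara frequencies $\om_n=(2n+1)\pi/\beta$, direct computation gives
\begin{equation}\label{eq:Fourier}
\int_0^\beta e^{i\om_n\tau}g_\xi(\tau)\,d\tau=-S_\xi(i\om_n),\qquad g_{I_\beta(\xi)}=g_\xi^3 .
\end{equation}

\subsection{Particle-hole symmetry}

A measure is \emph{even} if it is invariant under $\eps\mapsto-\eps$. If the graph is bipartite, the diagonal matrix $J$ with entries $\pm1$ on the two sublattices satisfies $JH^0_\perp J=-H^0_\perp$ and $JW^\dagger=\pm W^\dagger$. Hence $\rho$ is even. The even solutions are then the particle-hole symmetric ones, for which $\Sigma$ and $\Delta$ are purely imaginary on the imaginary axis. This is the situation for which the IPT formula $g_\xi^3$ is derived. At low temperature we will also assume that
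\begin{equation}\tag{H}\label{H}
\text{either }0\notin\supp\rho,\quad\text{or there is $c>0$ with }\rho([-r,r])\ge cr\text{ for all }r\in(0,t].
\end{equation}
This is automatic for finite graphs, since $\rho$ then has finite support. It also holds for the Bethe lattice.

\section{Main results}\label{sec:results}

\subsection{Uniqueness and convergence of the DMFT loop}

\begin{theorem}[Strong coupling or high temperature]\label{thm:unique}
Let $\rho$ be any compactly supported probability measure. Assume that $|U|\ge\frac{27}4t$ or that $\beta t\le1$. Then \eqref{eq:DMFT} has exactly one solution $\xi_*$, and there is a constant $C$ such that
\[
\forall\xi\in\Prob,\ \forall j\ge0,\qquad \|g_{F^j(\xi)}-g_{\xi_*}\|_{L^2(0,\beta)}\le C\,(2/3)^j .
\]
In particular $F^j(\xi)\to\xi_*$ weakly. If $|U|\ge\frac{27}4t$, then $\xi_*(\{0\})\ge\frac89$, and $\xi_*$ is a Mott solution.
\end{theorem}

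\subsection{The number of solutions at low temperature}

\begin{theorem}[The coexistence region]\label{thm:main}
Assume that $\rho$ is even and satisfies \eqref{H}, as is the case for every finite bipartite vertex-transitive graph and for the Bethe lattice. For each $U\in\R$ there exist $\beta_0$ and $C$ such that the following holds for all $\beta\ge\beta_0$.
\begin{enumerate}
\item If $|U|<3\sqrt3\,t$, there is exactly one even solution.
\item If $3\sqrt3\,t\le|U|<\frac{27}4t$, there are at least three even solutions, and one of them is a Mott solution.
\item If $|U|\ge\frac{27}4t$, there is exactly one solution, and it is even.
\end{enumerate}
In cases 1 and 2, exactly one even solution satisfies
\begin{equation}\label{eq:metal}
\forall n\ge0,\qquad|\Sigma(i\om_n)|\le C\,\om_n^{1/2}.
\end{equation}
\end{theorem}

We call the solution \eqref{eq:metal} \emph{metallic}. The word refers only to the smallness of $\Sigma$ at low frequency. By case 2, the constant $\frac{27}4$ in Theorem~\ref{thm:unique} cannot be lowered for any bipartite graph.

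\begin{remark}
We do not prove that there are exactly three even solutions in case 2. For $|U|<\frac{27}4t$ we make no claim about intermediate temperatures, nor about solutions that are not even when $\beta t>1$.
\end{remark}

\subsection{Existence with the exact impurity solver}\label{sec:exact}

The existence theorem of \cite{CKP} does not require the IPT approximation, single-site clusters, translation invariance or half filling. Let $\mathcal H=\bigoplus_{p=1}^P\mathcal H_p$ be finite-dimensional. Let $H^0$ be a Hermitian operator on $\mathcal H$, chemical potential included, with blocks
$\left(\begin{smallmatrix}H^0_p&W_p\\W_p^\dagger&H^0_{\bar p}\end{smallmatrix}\right)$
in the decomposition $\mathcal H_p\oplus\mathcal H_p^\perp$. Let $\hat H^I_p$ be any self-adjoint, particle-number conserving operator on the Fock space of $\mathcal H_p$.

Let $\mathfrak D_p$ be the set of functions $S_\nu$, where $\nu$ is a measure with values in the positive operators on $\mathcal H_p$ and $\nu(\R)\le W_pW_p^\dagger$. We equip it with locally uniform convergence on $\C_+$. If $\nu$ has finite support, $\Delta=S_\nu$ is the hybridization function of an Anderson impurity model with a finite bath, impurity one-body Hamiltonian $H^0_p$ and interaction $\hat H^I_p$. Let $\Sigma^{\rm ex}_p[\Delta]$ be the impurity self-energy of this model in its Gibbs state at inverse temperature $\beta$.

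\begin{theorem}[Exact solver]\label{thm:exact}
For every $\beta>0$, the function $\Sigma_p^{\rm ex}[\Delta]$ does not depend on the choice of the finite bath, and $\Sigma^{\rm ex}_p$ has a unique continuous extension to $\mathfrak D_p$. The DMFT equations
\begin{equation}\label{eq:exact}
\Delta_p(z)=W_p\Big(z-H^0_{\bar p}-\bigoplus_{q\ne p}\Sigma^{\rm ex}_q[\Delta_q](z)\Big)^{-1}W_p^\dagger,\qquad1\le p\le P,
\end{equation}
have a solution in $\prod_p\mathfrak D_p$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Dividing all energies by $t$, we assume $t=1$. Only $U^2$ matters and $F$ is constant for $U=0$, so we assume $U>0$. The map $F$ sends $\Prob$ into the convex, weakly compact set
\[
K=\Big\{\xi\in\Prob:\int\eps^2\,d\xi\le1\Big\}.
\]
For $\xi\in K$ we have $|g_\xi'|\le1$, so weak convergence in $K$ implies uniform convergence of $g_\xi$. The affine map $\xi\mapsto g_\xi$ is injective, by uniqueness of the two-sided Laplace transform. We therefore identify $K$ with a compact convex subset of $L^2(0,\beta)$.

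For $\om>0$ and a finite positive measure $\xi$, set
\[
k_\om(\eps)=\frac{\om^2}{\om^2+\eps^2},\qquad w_\xi(\om)=\int k_\om\,d\xi,\qquad a_\xi=U^2w_{I_\beta(\xi)},\qquad A_\xi(\om)=\om^2+a_\xi(\om).
\]
These functions are nondecreasing in $\om$. We have $w_\xi(0^+)=\xi(\{0\})$ and $w_\xi(\om)=\Re\big(i\om S_\xi(i\om)\big)$. In particular $\Im\big(i\om-\Sigma_\xi(i\om)\big)=A_\xi(\om)/\om$. We also write $\chi(x)=x/(1+x)$.

\subsection{Estimates for one iteration}

\begin{lemma}\label{lem:lower}
Let $\xi\in\Prob$.
\begin{enumerate}
\item $w_{F(\xi)}\ge\chi(A_\xi)$.
\item $a_\xi\ge U^2w_\xi^3/12$.
\item If $p,q\ge0$ and $w_\xi(\om)\ge p\,\frac{\om^2}{\om^2+q}$ for all $\om>0$, then $a_\xi(\om)\ge\frac{U^2p^3}4\,\frac{\om^2}{\om^2+9q}$ for all $\om>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:zeta}
i\om S_{F(\xi)}(i\om)=\frac1{1+\zeta},\qquad\zeta=\int\frac{d\rho(\eps)}{-i\om\,(i\om-\Sigma_\xi(i\om)-\eps)} .
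\end{equation}
The denominator in the integral has real part $A=A_\xi(\om)$. Hence $\zeta$ lies in the closed disc with diameter $[0,1/A]$, and $(1+\zeta)^{-1}$ lies in the closed disc with diameter $[\chi(A),1]$. This proves the first assertion.

Next, use $(\sum\eps_i)^2\le3\sum\eps_i^2$ and $1/x=\int_0^\infty e^{-rx}dr$. With $h_\pm(r)=\int e^{-3r\eps^2}f(\pm\eps)\,d\xi(\eps)$, we get
\[
w_{I_\beta(\xi)}(\om)\ge\om^2\int_0^\infty e^{-r\om^2}(h_+^3+h_-^3)\,dr\ge\frac{\om^2}4\int_0^\infty e^{-r\om^2}(h_++h_-)^3\,dr
=\frac14\int\frac{\om^2\,d\xi^{\otimes3}}{\om^2+3\sum\eps_i^2}.
\]
The last integrand is at least $\frac13\prod_ik_\om(\eps_i)$, which gives the second assertion. The hypothesis of the third says that $\int(c+3\eps^2)^{-1}d\xi\ge p/(c+3q)$ for all $c>0$. Apply this successively in $\eps_1$, $\eps_2$ and $\eps_3$.
\end{proof}

\begin{lemma}\label{lem:lip}
On any subset $X\subset K$, the map $F$ is Lipschitz for the $L^2(0,\beta)$ norm, with constant at most
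\[
\ell(X)=3U^2\,\frac{\sup_{\xi\in X}\|g_\xi\|_\infty^2}{\inf_{\xi\in X}A_\xi(\om_0)^2}.
\]
In particular $F$ is continuous on $K$.
\end{lemma}

\begin{proof}
At $z=i\om$ we have $S_{F(\xi)}-S_{F(\xi')}=S_{F(\xi)}S_{F(\xi')}(\Delta_\xi-\Delta_{\xi'})$, and both factors $S$ are bounded by $1/\om$. Moreover
\[
|\Delta_\xi-\Delta_{\xi'}|\le|\Sigma_\xi-\Sigma_{\xi'}|\int\frac{d\rho(\eps)}{|z-\Sigma_\xi-\eps|\,|z-\Sigma_{\xi'}-\eps|}\le\frac{\om^2\,|\Sigma_\xi-\Sigma_{\xi'}|}{A_\xi(\om)A_{\xi'}(\om)} .
\]
Take $\om=\om_n$ for $n\ge0$; the indices $n<0$ follow by conjugation. By \eqref{eq:Fourier} and Parseval's identity,
\[
\|g_{F(\xi)}-g_{F(\xi')}\|_{L^2}\le\frac{U^2\,\|g_\xi^3-g_{\xi'}^3\|_{L^2}}{A_\xi(\om_0)A_{\xi'}(\om_0)} .
\]
The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique} (uniqueness and convergence)}\label{sec:proofunique}

By Jensen's inequality, $w_\xi(\om)\ge\om^2/(\om^2+1)$ for all $\xi\in K$.

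\paragraph{High temperature.}
Lemma~\ref{lem:lower} with $p=q=1$ gives $A_\xi^2\ge4\om^2a_\xi\ge U^2\om^4/(\om^2+9)$ on $K$. If $\beta\le1$, then $\om_0\ge\pi$, and
\[
\ell(K)\le3(\pi^2+9)/\pi^4<2/3 .
\]
The contraction principle applies.

\paragraph{Strong coupling.}
For $U\ge3\sqrt3$, let $p\in[\frac23,1)$ be the largest root of $p^2(1-p)=4/U^2$. Set
\[
b=\frac{U^2p^3}4=\frac p{1-p},\qquad K_q=\Big\{\xi\in K:\ w_\xi(\om)\ge\frac{p\,\om^2}{\om^2+q}\ \text{ for all }\om>0\Big\}.
\]
The sets $K_q$ are compact and convex, and $K_1=K$. As $q\downarrow0$ they decrease to $K_0=\{\xi\in K:\xi(\{0\})\ge p\}$. For $\xi\in K_q$, Lemma~\ref{lem:lower} gives
\[
A_\xi(\om)\ge\om^2+\frac{b\,\om^2}{\om^2+9q}\ge\frac{(b+9q)\,\om^2}{\om^2+9q},\qquad
\frac1{w_{F(\xi)}(\om)}\le1+\frac1b+\frac{9q}{(b+9q)\,\om^2}.
\]
Since $1+1/b=1/p$, this means that
\begin{equation}\label{eq:flow}
F(K_q)\subset K_{q'},\qquad q'=\frac{9(1-p)\,q}{1+9q/b}.
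\end{equation}

Now assume $U\ge\frac{27}4$, which is equivalent to $p\ge\frac89$. Then $1/q'\ge1/q+9/b$ for $q>0$. Each $K_q$ is therefore invariant under $F$, and $F^j(K)\subset K_{b/(9j)}$ for $j\ge1$. In particular every solution lies in $K_0$, and so is a Mott solution.

On $K_0$ we have $\|g_\xi\|_\infty\le1-p/2$ and $A_\xi\ge b$. Hence
\[
\ell(K_0)\le\frac{12(1-p)(1-p/2)^2}{p^4}\le\frac{675}{1024}<\frac23,
\]
because the middle expression decreases in $p$ and equals $675/1024$ at $p=\frac89$. The quantities $\|g_\xi\|_\infty$ and $A_\xi(\om_0)$ are continuous on $K$. By compactness, $\ell(K_q)<\frac23$ for some $q>0$. So $F$ is a contraction of $K_q$, and every orbit enters $K_q$ after a bounded number of steps. \qed

\subsection{Even measures and the fixed-point index}

From now on $\rho$ is even. We set $m^2=\int\eps^2d\rho$ and $\Ke=\{\xi\in K:\xi\text{ even}\}$. For $\xi\in\Ke$, the measure $I_\beta(\xi)$ is even, so $i\om-\Sigma_\xi(i\om)=iA_\xi(\om)/\om$. The number $\zeta$ in \eqref{eq:zeta} is then real. Thus $F(\xi)\in\Ke$ and
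\begin{equation}\label{eq:Psi}
w_{F(\xi)}(\om)=\Psi(\om,A_\xi(\om)),\qquad\Psi(\om,A)=\Big(1+\int\frac{A\,d\rho(\eps)}{A^2+\om^2\eps^2}\Big)^{-1}.
\end{equation}
Jensen's inequality and differentiation give
\begin{equation}\label{eq:Psibounds}
\Psi\le\chi\Big(A+\frac{m^2\om^2}A\Big),\qquad\partial_\om\Psi\ge0,\qquad\partial_A\Psi=\Psi^2\int\frac{A^2-\om^2\eps^2}{(A^2+\om^2\eps^2)^2}\,d\rho(\eps).
\end{equation}
In general $\partial_A\Psi$ changes sign, so $F$ need not be order preserving. The impurity step is order preserving, as we now show.

Let $L^2_{\rm e}$ be the space of real $h\in L^2(0,\beta)$ with $h(\beta-\tau)=h(\tau)$. The functions $\sin(\om_n\tau)$, $n\ge0$, form an orthogonal basis of it, and they all have the same norm. Write $(h)_n=\int_0^\beta\sin(\om_n\tau)h(\tau)\,d\tau$. For an even finite positive measure $\xi$ we have $g_\xi\in L^2_{\rm e}$, and \eqref{eq:Fourier} gives
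\begin{equation}\label{eq:sine}
w_\xi(\om_n)=\om_n\,(g_\xi)_n,\qquad a_\xi(\om_n)=U^2\om_n\,(g_\xi^3)_n .
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $\xi,\xi'$ be even finite positive measures. Let $M_{\xi,\xi'}$ be the operator on $L^2_{\rm e}$ of multiplication by $U^2(g_\xi^2+g_\xi g_{\xi'}+g_{\xi'}^2)$. Its matrix in the sine basis has nonnegative entries. Consequently, if $w_\xi(\om_n)\le w_{\xi'}(\om_n)$ for all $n\ge0$, then $a_\xi(\om_n)\le a_{\xi'}(\om_n)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
For even $\xi$ we have $g_\xi(\tau)=\int\frac{\cosh(\eps(\tau-\beta/2))}{2\cosh(\beta\eps/2)}\,d\xi(\eps)$. A product of two such functions is a positive mixture of the functions $\cosh(E(\tau-\beta/2))$, $E\ge0$. For $E>0$,
\[
\int_0^\beta\sin(\om_n\tau)\sin(\om_l\tau)\cosh\big(E(\tau-\tfrac\beta2)\big)\,d\tau
=\frac{E\sinh(\beta E/2)}{E^2+(\om_n-\om_l)^2}-\frac{E\sinh(\beta E/2)}{E^2+(\om_n+\om_l)^2}\ge0,
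\]
and the case $E=0$ follows by continuity. The last assertion follows from \eqref{eq:sine} and the identity $U^2(g_{\xi'}^3-g_\xi^3)=M_{\xi,\xi'}(g_{\xi'}-g_\xi)$.
\end{proof}

We also need a formula that isolates the effect of temperature. Write $r_i=|\eps_i|$, and let $\sigma_1,\sigma_2,\sigma_3$ be independent random signs with $\mathbb P(\sigma_i=-1)=f(r_i)\le e^{-\beta r_i}$. For even $\xi$, the definition of $I_\beta$ gives
\begin{equation}\label{eq:signs}
a_\xi(\om)=\frac{U^2}4\int\mathbb E\,k_\om(\sigma_1r_1+\sigma_2r_2+\sigma_3r_3)\,d\xi^{\otimes3}.
\end{equation}
Its zero-temperature counterpart is $a_\xi^\infty(\om)=\frac{U^2}4\int k_\om(r_1+r_2+r_3)\,d\xi^{\otimes3}$. Since $|k_\om'|\le k_\om/\om\le1/\om$ and $rf(r)\le1/\beta$, we have
\begin{equation}\label{eq:zeroT}
|a_\xi(\om)-a_\xi^\infty(\om)|\le\frac{3U^2}{2\beta\om}\qquad\text{for }\xi\in\Ke .
\end{equation}

Finally, we use the fixed-point index on the compact convex set $\Ke$ \cite[Section 11]{Amann}. It assigns an integer $\ind(F,O)$ to each relatively open $O\subset\Ke$ whose relative boundary $\partial O$ contains no fixed point. This integer is additive over disjoint open subsets that together contain all the fixed points in $O$, and it vanishes if $O$ contains none. It is invariant under homotopies without fixed points on $\partial O$, and it equals $1$ for a constant map with value in $O$. Hence $\ind(F,O)=1$ as soon as there is $\xi_0\in O$ such that
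\begin{equation}\label{eq:LS}
\xi\ne\lambda F(\xi)+(1-\lambda)\xi_0\qquad\text{for all }\xi\in\partial O,\ \lambda\in[0,1].
\end{equation}
In particular $\ind(F,\Ke)=1$. The index of an isolated fixed point is that of a small neighborhood of it.

\subsection{Metallic solutions have index one}

Set $\eta_0=1/(10U)$.

\begin{proposition}\label{prop:index}
Assume \eqref{H} and let $\om_*>0$. There exist $\beta_0$ and $C$ such that, for $\beta\ge\beta_0$, every even solution $\xi$ with $w_\xi(\om_*)\le\eta_0$ satisfies \eqref{eq:metal}, is isolated among even solutions, and has index $1$.
\end{proposition}

\begin{proof}
We drop the subscript $\xi$. The constants $C,c>0$ depend only on $U$, $\rho$ and $\om_*$.

\medskip\noindent\emph{Step 1: decay at low frequency.}
Let $N=\max_{\om\ge2/\beta}w(\om)/\sqrt\om$, attained at $\om=\tilde\om$. We have $e^x\ge1+x^2$ for $x\ge0$. Hence, for $0<\tau\le\beta/2$,
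\[
g(\tau)\le\int e^{-\tau|\eps|}d\xi\le w(1/\tau)\le N\tau^{-1/2}.
\]
By \eqref{eq:sine},
\[
a(\om_n)\le2U^2N^3\om_n\int_0^\infty\min(\om_n\tau,1)\,\tau^{-3/2}\,d\tau=8U^2N^3\om_n^{3/2}.
\]
For $\om\ge2/\beta$ the interval $[\om,3\om]$ contains a Matsubara frequency. As $a$ is nondecreasing, $a(\om)\le42U^2N^3\om^{3/2}$ for such $\om$.

If $\tilde\om\ge\om_*$, then $N\le\om_*^{-1/2}$. Otherwise $\tilde w:=w(\tilde\om)=N\tilde\om^{1/2}$ is at most $\eta_0$. Then \eqref{eq:Psi}, \eqref{eq:Psibounds} and Lemma~\ref{lem:lower} give
\[
\tilde w\le A(\tilde\om)+\frac{m^2\tilde\om^2}{A(\tilde\om)}\le\tilde\om^2+42U^2\tilde w^3+\frac{12m^2\tilde\om^2}{U^2\tilde w^3}.
\]
Since $42U^2\tilde w^2\le\frac12$ and $\tilde w\le1$, we obtain $N^4=\tilde w^4/\tilde\om^2\le2+24m^2/U^2$. In both cases
\begin{equation}\label{eq:decay}
a(\om)\le C\om^{3/2}\qquad\text{for }\om\ge2/\beta .
\end{equation}
This proves \eqref{eq:metal}, because $|\Sigma(i\om)|=a(\om)/\om$.

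\medskip\noindent\emph{Step 2: dependence on temperature.}
Let $R_n=-\om_n^{-1}\beta\,\partial_\beta a(\om_n)$. Here the derivative of \eqref{eq:signs} is taken with both the measure and the frequency held fixed. We claim that
\begin{equation}\label{eq:R}
|R_n|\le\frac{C\,w(\om_0)}{\beta\,\om_n^2}\Big(\int k_{\om_n}^{1/2}\,d\xi\Big)^2 .
\end{equation}
Write $k=k_{\om_n}$ and $Y=\sigma_2r_2+\sigma_3r_3$. Since $|\beta\partial_\beta f(r)|\le\beta re^{-\beta r}$,
\[
|\beta\,\partial_\beta a(\om_n)|\le\frac{3U^2}4\int\beta r_1e^{-\beta r_1}\,\mathbb E\,|k(Y-r_1)-k(Y+r_1)|\,d\xi^{\otimes3}.
\]
We use $|k'|\le k/\om_n$ and the elementary inequality
\[
k(y+v)\le2\,(1+v^2/\om_n^2)\,k(y)\le2\,(1+\beta^2v^2/\pi^2)\,k(y).
\]
They give $|k(Y-r_1)-k(Y+r_1)|\le4r_1\om_n^{-1}(1+\beta^2r_1^2)\,k(Y)$. The same inequality shows that changing $\sigma_i$ from $1$ to $-1$ multiplies $k(Y)$ by at most $2(1+\beta^2r_i^2)\le2e^{\beta r_i}$. This change has probability at most $e^{-\beta r_i}$. Therefore
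\[
\mathbb E\,k(Y)\le9\,k(r_2+r_3)\le9\,k(r_2)^{1/2}k(r_3)^{1/2}.
\]
Finally, $\beta r^2(1+\beta^2r^2)e^{-\beta r}\le C\beta^{-1}k_{\om_0}(r)$. These bounds give \eqref{eq:R}.

\medskip\noindent\emph{Step 3: the thermal term is small where it matters.}
Let $D_n=\partial_A\Psi(\om_n,A(\om_n))$. We claim that, for large $\beta$,
\begin{equation}\label{eq:key}
D_n>0\quad\Longrightarrow\quad R_n\le\om_n .
\end{equation}
Put $x(\om)=A(\om)/\om$. By \eqref{eq:decay}, $x(\om)\le\om+C\sqrt\om$ for $\om\ge2/\beta$.

Suppose first that $0\notin\supp\rho$. By \eqref{eq:Psibounds}, $D_n>0$ forces $x(\om_n)>\operatorname{dist}(0,\supp\rho)$, and so $\om_n\ge c$. Then \eqref{eq:R} gives $|R_n|\le C/\beta$, and \eqref{eq:key} follows.

Suppose now that the second alternative of \eqref{H} holds. For $2/\beta\le\om\le1$ we have $x=x(\om)\le C$, so \eqref{eq:Psi} gives
\[
\frac1{w(\om)}\ge\frac{\rho([-x,x])}{2x\,\om}\ge\frac c\om .
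\]
Thus $w(\om)\le\min(1,C\om)\le C\om^{3/4}$ for all $\om\ge2/\beta$. As $\xi([-r,r])\le2w(r)$, a dyadic decomposition yields
\[
\int k_{\om_n}^{1/2}\,d\xi\le\sum_{j\ge0}2^{2-j}\,w(2^j\om_n)\le C\om_n^{3/4}.
\]
Together with $w(\om_0)\le C/\beta$, this gives $|R_n|\le C\beta^{-2}\om_n^{-1/2}\le C\beta^{-1/2}\om_n$. Again \eqref{eq:key} follows. We now fix such a large $\beta$.

\medskip\noindent\emph{Step 4: a positive supersolution of the linearized equation.}
Let $\xi_\lambda$ be the image of $\xi$ under $\eps\mapsto\eps/\lambda$, and let $\phi=\partial_\lambda g_{\xi_\lambda}|_{\lambda=1}$. This is a bounded function in $L^2_{\rm e}$, since $\xi$ has a finite first moment. Showing the dependence on $\beta$ as a superscript, we have
\[
w_{\xi_\lambda}(\om)=w_\xi(\lambda\om),\qquad a^\beta_{\xi_\lambda}(\om)=a^{\beta/\lambda}_\xi(\lambda\om).
\]
Let $M=M_{\xi,\xi}$, which is multiplication by $3U^2g^2$. Differentiating \eqref{eq:sine} for $\xi_\lambda$ at $\lambda=1$ gives
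\[
(\phi)_n=w'(\om_n),\qquad(M\phi)_n=a'(\om_n)+R_n .
\]
Here $w'>0$, because $\xi$ has second moment $1$ and so is not $\delta_0$.

The equation $w(\om)=\Psi(\om,\om^2+a(\om))$ holds for all $\om>0$. Differentiating it and using $\partial_\om\Psi\ge0$, we get
\[
(\phi)_n\ge D_n\big(2\om_n+a'(\om_n)\big).
\]
We also have $0\le a'(\om)\le2a(\om)/\om\le2U^2/\om$. So for every $n$ with $D_n>0$, \eqref{eq:key} implies
\[
D_n(M\phi)_n\le\frac{a'(\om_n)+\om_n}{a'(\om_n)+2\om_n}\,(\phi)_n\le\theta\,(\phi)_n,\qquad\theta:=\frac{2U^2+\om_0^2}{2U^2+2\om_0^2}<1 .
\]
Let $D$ be the diagonal operator with entries $D_n$ in the sine basis, and let $D_+$ be its positive part. The symmetric matrix $D_+^{1/2}MD_+^{1/2}$ has nonnegative entries by Lemma~\ref{lem:comp}. Schur's test on $\{n:D_n>0\}$, with the positive weights $D_n^{-1/2}(\phi)_n$, gives
\begin{equation}\label{eq:Schur}
\|D_+^{1/2}MD_+^{1/2}\|\le\theta<1 .
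\end{equation}

\medskip\noindent\emph{Step 5: the index.}
Let $\xi'\in\Ke$, $h=g_{\xi'}-g_\xi$ and $M'=M_{\xi,\xi'}$. Let $D'$ be the diagonal operator whose $n$-th entry is the average of $\partial_A\Psi(\om_n,\cdot)$ between $A_\xi(\om_n)$ and $A_{\xi'}(\om_n)$. By \eqref{eq:Psi} and \eqref{eq:sine},
\[
g_{F(\xi')}-g_\xi=D'M'h .
\]
As $\xi'\to\xi$, we have $M'\to M$ in operator norm. Also $D'\to D$ in operator norm, since each entry converges and $|D'_n|\le\om_n^{-4}$. By \eqref{eq:Schur}, the number $\theta'=\|(D'_+)^{1/2}M'(D'_+)^{1/2}\|$ is less than $1$ for $\xi'$ in a neighborhood of $\xi$.

Suppose that such a $\xi'$ satisfies $\xi'=\lambda F(\xi')+(1-\lambda)\xi$ with $\lambda\in[0,1]$. Then $h=\lambda D'M'h$, and
\[
\langle h,M'h\rangle=\lambda\,\langle M'h,D'M'h\rangle\le\|(D'_+)^{1/2}M'h\|^2\le\theta'\,\langle h,M'h\rangle .
\]
Since $M'$ is multiplication by a positive function, $h=0$. Taking $\lambda=1$ shows that $\xi$ is isolated. Its index is $1$ by \eqref{eq:LS} with $\xi_0=\xi$.
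\end{proof}

\subsection{A barrier below $U=27/4$}

Let $U<\frac{27}4$, and set
\[
\kappa=\max\Big\{\Big(\frac{4U}{27}\Big)^2,\frac34\Big\}<1,\qquad\gamma=\frac89-\frac{8\kappa}{1+8\kappa}>0,\qquad\eta=\min\Big\{\frac\gamma{72},\frac{\eta_0}2\Big\}.
\]
For $0<s\le\eta/16$, consider the even measure of mass $1+\eta$
\[
\bar\xi=\eta\,\delta_0+\tfrac49(\delta_{s^2}+\delta_{-s^2})+\tfrac1{18}(\delta_s+\delta_{-s}).
\]
With $y=k_\om(s^2)$ and $v=k_\om(s)\le y$, we have
\[
\bar w:=w_{\bar\xi}=\eta+\tfrac89y+\tfrac19v\ge\eta+v .
\]
In particular $\bar w(\om)>1$ when $\om^2>s^2/\eta$. The set
\[
O_s=\{\xi\in\Ke:\ w_\xi(\om_n)<\bar w(\om_n)\text{ for all }n\ge0\}
\]
is therefore defined by finitely many conditions, and it is relatively open.

\begin{proposition}\label{prop:barrier}
For every sufficiently small $s>0$ there is $\beta_0$ such that, for $\beta\ge\beta_0$, the map $F$ has no fixed point on $\partial O_s$ and $\ind(F,O_s)=1$.
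\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:super}
\chi\big(a^\infty_{\bar\xi}(\om)\big)\le\bar w(\om)-\eta/2\qquad\text{for all }\om>0 .
\end{equation}
We have $U^2/4\le\frac{729}{64}\kappa<12$. Split the integral defining $a_{\bar\xi}^\infty$ according to the triple $(r_1,r_2,r_3)$.
\begin{itemize}
\item The triple $(s^2,s^2,s^2)$ has mass $(8/9)^3$, and $k_\om(3s^2)=y/(9-8y)$. It contributes at most $a_1:=8\kappa y/(9-8y)$.
\item The other triples without a zero entry have mass $1-(8/9)^3$, and $k_\om\le v$ on them. They contribute at most $(\frac{729}{64}-8)v\le4v$.
\item The triples with one or two zero entries have mass at most $6\eta$, and $k_\om\le y$ on them. They contribute at most $72\eta y\le\gamma y$.
\item The triple $(0,0,0)$ contributes at most $12\eta^3\le\eta/4$.
\end{itemize}
Moreover
\[
\chi(a_1)=\frac{8\kappa y}{9-8(1-\kappa)y}\le\frac{8\kappa y}{1+8\kappa}=\Big(\frac89-\gamma\Big)y .
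\]
The function $\chi$ is increasing and concave, with $\chi'(a_1)=(1+a_1)^{-2}\le1$. Hence
\[
\chi(a^\infty_{\bar\xi})\le\frac89y+\frac\eta4+\frac{4v}{(1+a_1)^2}.
\]
If $\om\le s^{3/2}$, then $v\le s$, and the last term is at most $\eta/4$. If $\om\ge s^{3/2}$, then $a_1\ge6/(1+9s)\ge5$, and the last term is at most $v/9$. This proves \eqref{eq:super}.

Now let $\xi\in\partial O_s$. Then $w_\xi\le\bar w$ at all Matsubara frequencies, with equality at some $\om_n$. At that frequency, three bounds hold:
\begin{itemize}
\item $\om_n^2\le s^2/\eta$, because $w_\xi\le1$;
\item $A_\xi(\om_n)\ge U^2\eta^3/12$, by Lemma~\ref{lem:lower} and $w_\xi(\om_n)\ge\eta$;
\item $a_\xi(\om_n)\le a_{\bar\xi}(\om_n)$, by Lemma~\ref{lem:comp}.
\end{itemize}
By \eqref{eq:Psi}, \eqref{eq:Psibounds} and \eqref{eq:super},
\[
w_{F(\xi)}(\om_n)\le\bar w(\om_n)-\frac\eta2+\frac{s^2}\eta\Big(1+\frac{12m^2}{U^2\eta^3}\Big)+\|a_{\bar\xi}-a^\infty_{\bar\xi}\|_\infty .
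\]
The third term is less than $\eta/4$ for small $s$. By \eqref{eq:signs}, the fourth is at most $U^2(1+\eta)^3e^{-\beta s^2}$, which is less than $\eta/4$ for large $\beta$. Thus $w_{F(\xi)}(\om_n)<\bar w(\om_n)=w_\xi(\om_n)$.

The measure $\xi_0=\frac12(\delta_1+\delta_{-1})$ satisfies $w_{\xi_0}\le v<\bar w$, so it belongs to $O_s$. Comparing the values of $w$ at $\om_n$ shows that \eqref{eq:LS} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (the coexistence region)}

\paragraph{The metallic solution.}
Let $U<\frac{27}4$ and fix a small $s$. Choose $\om_*>0$ with $\bar w(3\om_*)\le2\eta$. For $\beta\ge\pi/\om_*$, the interval $[\om_*,3\om_*]$ contains a Matsubara frequency, so
\begin{equation}\label{eq:small}
w_\xi(\om_0)\le w_\xi(\om_*)\le2\eta\le\eta_0\qquad\text{for all }\xi\in\overline{O_s}.
\end{equation}
For large $\beta$, Propositions~\ref{prop:index} and~\ref{prop:barrier} show that the solutions in $O_s$ form a compact set of isolated points. Each has index $1$, and the indices add up to $1$. Hence $O_s$ contains exactly one solution. It satisfies \eqref{eq:metal} with a constant $C$ independent of $\beta$.

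Any even solution satisfying \eqref{eq:metal} with this $C$ has $w_\xi(\om_n)^3\le12C\om_n^{3/2}/U^2$, by Lemma~\ref{lem:lower}. Choose $s'$ so small that this bound is less than $\eta^3$ whenever $\om_n^2\le s'^2/\eta$. All these solutions then lie in $O_{s'}$, which contains exactly one solution for large $\beta$. This proves the last assertion of the theorem.

\paragraph{Case 1.}
Let $U<3\sqrt3$. We claim that there is $\om_*>0$ such that, for large $\beta$, all even solutions satisfy $w_\xi(\om_*)\le\eta_0$. If not, there are even solutions $\xi_j$ at inverse temperatures $\beta_j\to\infty$ with $w_{\xi_j}(1/j)>\eta_0$. Along a subsequence, $\xi_j\to\xi\in\Ke$ weakly. Then $w_\xi(\om)\ge\eta_0$ for all $\om>0$, so $p:=\xi(\{0\})>0$. By \eqref{eq:Psi} and \eqref{eq:zeroT},
\[
w_\xi(\om)=\Psi\big(\om,\om^2+a_\xi^\infty(\om)\big)\qquad\text{for all }\om>0.
\]
As $\om\to0$, $a^\infty_\xi(\om)\to U^2p^3/4>0$. We obtain $p=\chi(U^2p^3/4)$, that is, $U^2p^2(1-p)=4$. This is impossible, because $p^2(1-p)\le\frac4{27}$ and $U^2<27$. The claim is proved.

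By Proposition~\ref{prop:index}, for large $\beta$ all even solutions are isolated and have index $1$. They are finite in number by compactness. Since $\ind(F,\Ke)=1$, there is exactly one.

\paragraph{Case 2.}
Let $3\sqrt3\le U<\frac{27}4$ and $O'=\{\xi\in\Ke:w_\xi(\om_0)>\frac23\}$. If $\xi\in\overline{O'}$, then $w_\xi(\om_n)\ge\frac23$ for all $n\ge0$. Comparison with the measure $\frac23\delta_0$ in Lemma~\ref{lem:comp} gives $a_\xi(\om_0)\ge2U^2/27\ge2$. Hence $A_\xi(\om_0)>2$, and $w_{F(\xi)}(\om_0)>\frac23$ by Lemma~\ref{lem:lower}. So \eqref{eq:LS} holds with $\xi_0=\delta_0$, and $\ind(F,O')=1$.

By \eqref{eq:small}, the closures of $O_s$ and $O'$ are disjoint for large $\beta$. Additivity gives
\[
\ind\big(F,\ \Ke\setminus(\overline{O_s}\cup\overline{O'})\big)=1-1-1=-1 .
\]
Each of the three disjoint open sets thus contains a solution. Moreover, \eqref{eq:flow} with $q=0$ shows that $F$ maps the nonempty compact convex set $K_0\cap\Ke$ into itself. Schauder's theorem gives an even Mott solution.

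\paragraph{Case 3.}
The solution is unique by Theorem~\ref{thm:unique}. It is even because $F$ has a fixed point in $\Ke$. \qed

\appendix
\section{Proof of Theorem \ref{thm:exact} (exact impurity solver)}\label{app}

The set $\mathfrak D_p$ is convex and metrizable. It is compact by Helly's selection theorem, and the functions $S_\nu$ with finitely supported $\nu$ are dense in it. In the first two steps we fix $p$ and write $\hat H^I=\hat H_p^I$.

\paragraph{Step 1: bounds independent of the bath.}
Consider an impurity model with a finite bath and Hamiltonian $\hat H=\hat H_0+\hat H^I$, where $\hat H_0$ is the second quantization of a matrix $H$. Let $\hat a_k$ be the annihilation operators in an orthonormal basis adapted to the impurity and the bath, and let $\langle\cdot\rangle$ be the Gibbs state.

We use two known facts. The self-energy vanishes outside the impurity block \cite{LL}, \cite[Section 2.3]{CKP}. That block has the form $\Sigma=B+S_\mu$, with $B$ Hermitian and $\mu$ a finite positive operator-valued measure \cite[Section 4.2]{CKP}. The impurity block of the Green's function is therefore
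\[
G=(z-H^0_p-\Delta-\Sigma)^{-1}.
\]

By the K\"all\'en--Lehmann representation, the full Green's function has the expansion $z^{-1}+m_1z^{-2}+m_2z^{-3}+O(z^{-4})$, where
\[
(m_1)_{kl}=\langle\{[\hat a_k,\hat H],\hat a_l^\dagger\}\rangle,\qquad(m_2)_{kl}=\langle\{[\hat a_k,\hat H],[\hat a_l,\hat H]^\dagger\}\rangle .
\]
Inverting the expansion gives $B=m_1-H$ and $\mu(\R)=m_2-m_1^2$. Now $[\hat a_k,\hat H]=\sum_lH_{kl}\hat a_l+\hat\jmath_k$, where $\hat\jmath_k=[\hat a_k,\hat H^I]$ has norm at most $2\|\hat H^I\|$. Hence
\[
B_{kl}=\langle\{\hat\jmath_k,\hat a_l^\dagger\}\rangle,\qquad\mu(\R)_{kl}=\langle\{\hat\jmath_k,\hat\jmath_l^\dagger\}\rangle-(B^2)_{kl}.
\]
So $\Sigma$ lies in the compact set $\mathfrak S_p=\{B+S_\mu:\|B\|\le c,\ \|\mu(\R)\|\le c\}$, with $c$ independent of the bath.

\paragraph{Step 2: continuity.}
Take a sequence of finite-bath models with $\Delta_j\to\Delta$ in $\mathfrak D_p$, and write $\Delta_j=S_{\nu_j}$. We have $(z-H^0_p-\Delta_j)^{-1}=S_{\xi_j}$ for a positive operator-valued measure $\xi_j$ whose mass is the identity. Its second moment is $(H_p^0)^2+\nu_j(\R)$, which is bounded. The $\xi_j$ are thus tight, and they converge weakly because their transforms converge. So $g_{\xi_j}$ converges pointwise on $[0,\beta]$.

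Let $Z_0=\Tr e^{-\beta\hat H_0}$. For impurity indices $k,l$, expand
\[
Z_0^{-1}\Tr e^{-\beta\hat H}\qquad\text{and}\qquad Z_0^{-1}\Tr\big(e^{-(\beta-\tau)\hat H}\,\hat a_k\,e^{-\tau\hat H}\,\hat a_l^\dagger\big)
\]
in Dyson series in $\hat H^I$. The term of order $N$ is an integral over a set of times of volume $\beta^N/N!$. By H\"older's inequality for traces, its integrand is bounded by $\|\hat H^I\|^N$. By Wick's theorem, the integrand is a polynomial, independent of the bath, in the entries of $g_{\xi_j}$ at points of $[0,\beta]$.

By dominated convergence, both quantities converge as $j\to\infty$. The first is at least $e^{-\beta\|\hat H^I\|}$. Their ratio is minus the Matsubara Green's function, and its entries are bounded by $e^{2\beta\|\hat H^I\|}$. Its Fourier coefficients are the values $-G_j(i\om_n)$ \cite[Section 2.5]{CKP}, and so these converge for every $n$.

It follows that any two limit points of $(\Sigma_j)$ in $\mathfrak S_p$ agree at all the points $i\om_n$, $n\ge0$. Their difference is bounded and analytic on $\{\Im z>\om_0/2\}$, where these points violate the Blaschke condition. The difference therefore vanishes, and $(\Sigma_j)$ converges. By interlacing two sequences, we see that the limit depends only on $\Delta$. This defines $\Sigma_p^{\rm ex}:\mathfrak D_p\to\mathfrak S_p$, and constant sequences show that it agrees with the finite-bath self-energy. A diagonal argument shows that it is continuous. It is the only continuous extension, by density.

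\paragraph{Step 3: the fixed point.}
For $(\Sigma_q)\in\prod_q\mathfrak S_q$, the function
\[
W_p\Big(z-H^0_{\bar p}-\bigoplus_{q\ne p}\Sigma_q(z)\Big)^{-1}W_p^\dagger
\]
equals $S_\nu$ for a positive measure $\nu$ of mass $W_pW_p^\dagger$ \cite[Sections 3.2 and 4.4]{CKP}. It depends continuously on $(\Sigma_q)$, because the inverse is bounded by $1/\Im z$. The right-hand side of \eqref{eq:exact} is thus a continuous map from the compact convex set $\prod_p\mathfrak D_p$ to itself. The Schauder--Tychonoff theorem gives a fixed point. \qed

\end{document}
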